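\documentclass[11pt]{amsart}

\usepackage{amssymb,stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\SO}{\mathsf{SO}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\HC}{\mathsf{HC}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\diag}{\mathsf{diag}}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\idm}{\mathfrak m}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

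\title[An elementary approach to the real Gelfand order]{An elementary approach to the real Gelfand order and real Harish-Chandra modules for $\SL_2(\RR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burban and Drozd classified the Schurian and the absolutely cyclic modules over the real Gelfand order, and showed that this order describes the principal block of real Harish-Chandra modules for $\SL_2(\RR)$. We give short, self-contained proofs of all three results.
\end{abstract}
\maketitle

\section{Introduction}

Gelfand \cite{Gelfand} identified the principal block of complex Harish-Chandra modules for $\SL_2(\RR)$ with the category of finite dimensional nilpotent representations of
\[
\xymatrix{
- \ar@/^/[rr]^{a_-} && \star \ar@/^/[ll]^{b_-} \ar@/_/[rr]_{b_+} && + \ar@/_/[ll]_{a_+}}
\qquad a_-b_-=a_+b_+ .
\]
We refer to \cite{BG} for the classification of these representations and its history. The counterpart with real coefficients was studied by Burban and Drozd \cite{BD}. Put $R=\RR\llbracket t\rrbracket$, $\idm=tR$ and $C=\bigl\{\smat{\alpha}{-\beta}{\beta}{\alpha}\bigm|\alpha,\beta\in\RR\bigr\}\cong\CC$. The \emph{real Gelfand order} is
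\begin{equation}\label{E:Order}
A=\Bigl\{(a_{pq})\in M_3(R)\Bigm| a_{13},a_{23}\in\idm,\ \smat{a_{11}(0)}{a_{12}(0)}{a_{21}(0)}{a_{22}(0)}\in C\Bigr\}.
\end{equation}
The paper \cite{BD} establishes three theorems on the category $\Rep(A)$ of finite dimensional $A$-modules. We give a simpler proof of each.

\begin{enumerate}
\item[(a)] \emph{There are six Schurian modules} (Theorem \ref{T:Schurian}). The proof in \cite{BD} uses the separation of a projective-injective module, a stable equivalence, and the representation theory of type $B_2$. We use one endomorphism of square zero, after which only a real subspace of a complex vector space is left.
\item[(b)] \emph{The list of absolutely cyclic modules} (Theorem \ref{T:Cyclic}). In \cite{BD} the classification of $A$-lattices is taken from \cite{RR}, and four matrix problems over $R$ are then solved. We need no classification of lattices. All four cases come from the orbits of rotations and of real translations on the Riemann sphere.
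\item[(c)] \emph{The real principal block is equivalent to $\Rep(A)$} (Theorem \ref{T:Block}). In \cite{BD} this is deduced from Gelfand's equivalence by means of crossed products of categories, idempotent completions and a Morita equivalence. We use none of these, and we do not assume Gelfand's equivalence. The relations of $\mathfrak{sl}_2$ in weights $0$ and $2$, split into real and imaginary parts, are the defining relations of $A$.
\end{enumerate}
The definition of the principal block requires a parity condition which is left implicit in \cite{BD}. We treat both parities; see Remark \ref{R:Parity}.

Besides \cite{BD}, the closest work is that of Januszewski \cite{Jan}. Using rational structures on quivers and a procedure called unipotent stabilization, he extends Gelfand's equivalence to all fields of characteristic zero and all blocks containing a finite dimensional module. We do not aim at this generality. The description by a species with a single relation, as in Definition \ref{D:Diagram}, occurs in his work. The generators of $A$ used below and the relation $\xi j\eta=0$ occur in an argument of Crawley-Boevey recorded in \cite[Remark 6.7]{BD}. Rebuilding a module from its middle weight spaces is the classical method over $\CC$; see \cite[Section 1]{ABR}. Encoding a lattice by a subspace of a residue space is an idea from integral representation theory \cite{GR,RR}. Everything we need from these sources is proved here.

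\smallskip\noindent
\emph{List of notation}.
\begin{itemize}
\item Modules are left modules, $V_\CC=\CC\otimes_\RR V$, and $\re\colon V_\CC\to V$ is the real part.
\item $E_{pq}$ are the matrix units, $e=E_{11}+E_{22}$ and $f=E_{33}$.
\item $J\subset A$ is the ideal of matrices whose entries other than $a_{31},a_{32}$ lie in $\idm$. It is the Jacobson radical, since $J^3\subset tA$ and $A/J\cong\CC\times\RR$.
\item $P=Ae$ and $Q=Af$ are the indecomposable projective modules, and $S=P/JP$ and $T=Q/JQ$ are the simple modules. $L$ is the module of all columns of height three over $R$.
\end{itemize}

\section{Modules over the real Gelfand order as pairs of linear maps}

Consider the elements $j=E_{21}-E_{12}$, $\xi=E_{31}$ and $\eta=tE_{13}$ of $A$.

\begin{lemma}\label{L:Presentation}
The $R$-algebra $A$ is generated by the orthogonal idempotents $e$, $f=1-e$ and the elements $j=eje$, $\xi=f\xi e$, $\eta=e\eta f$, subject only to the further relations
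\begin{equation}\label{E:Relations}
j^2=-e,\qquad \xi j\eta=0,\qquad \xi\eta=tf,\qquad \eta\xi-j\eta\xi j=te.
\end{equation}
\end{lemma}

\begin{proof}
The relations hold in $A$, because
\[
\xi j=-E_{32},\quad j\eta=tE_{23},\quad \eta\xi=tE_{11},\quad j\eta\xi=tE_{21},\quad j\eta\xi j=-tE_{22}.
\]
Together with \eqref{E:Order}, these formulas also show that the nine words
\[
f,\ \eta,\ j\eta;\qquad e,\ j,\ \xi,\ \xi j,\ \eta\xi,\ j\eta\xi
\]
form an $R$-basis of $A$. So it suffices to show that they span the abstract algebra given by the presentation. Their span contains $1$, and we check that it is a right ideal. The first three words, multiplied by $\xi$, give $\xi,\eta\xi,j\eta\xi$. The last six, multiplied by $\eta$ and by $j$, give respectively
\[
\eta,\ j\eta,\ tf,\ 0,\ t\eta,\ tj\eta
\qquad\text{and}\qquad
j,\ -e,\ \xi j,\ -\xi,\ tj-j\eta\xi,\ \eta\xi-te.
\]
Any other product of a word with a generator is zero or the word itself.
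\end{proof}

\begin{definition}\label{D:Diagram}
A \emph{Gelfand diagram}
\[
\xymatrix{V \ar@/^/[rr]^{Y} && W \ar@/^/[ll]^{X}}
\]
consists of a real vector space $V$ and a complex vector space $W$, both finite dimensional, and $\RR$-linear maps $X,Y$ such that $XiY=0$ and $XY$ is nilpotent. Here $i$ denotes multiplication by $i$ on $W$. A morphism is a pair of an $\RR$-linear map $V\to V'$ and a $\CC$-linear map $W\to W'$ which commutes with the arrows.
\end{definition}

\begin{proposition}\label{P:Diagrams}
$\Rep(A)$ is equivalent to the category of Gelfand diagrams.
\end{proposition}

\begin{proof}
Given a module $M$, put $V=fM$ and $W=eM$, and let $i,X,Y$ be the actions of $j,\xi,\eta$. By \eqref{E:Relations} we have $XiY=0$ and
\begin{equation}\label{E:t}
t|_V=XY,\qquad t|_W=YX-iYXi.
\end{equation}
The operator $t$ is nilpotent by Nakayama's lemma.

Conversely, given a diagram, define $t$ on $W\oplus V$ by \eqref{E:t}. It commutes with $i$ and with all morphisms. Since $XiY=0$, it also commutes with $X$ and $Y$. It is nilpotent, because $t^{m+1}|_W=Y(XY)^mX-iY(XY)^mXi$. Hence $R$ acts on $W\oplus V$, and so does $A$ by Lemma \ref{L:Presentation}. The two constructions are mutually inverse.
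\end{proof}

From now on we identify modules with diagrams. The \emph{dimension vector} of a module is $(\dim_\CC W,\dim_\RR V)$. It counts the composition factors $S$ and $T$.

\section{Schurian modules over the real Gelfand order}

A module is \emph{Schurian} if its endomorphisms form a division algebra.

\begin{theorem}[{\cite[Theorem 3.1]{BD}}]\label{T:Schurian}
Up to isomorphism, $\Rep(A)$ has exactly six Schurian objects:
\begin{enumerate}
\item[(a)] $S$ and $T$, with endomorphism algebras $\CC$ and $\RR$;
\item[(b)] $V=\RR$, $W=\CC$, where $(X,Y)$ is $(0,\mathrm{inclusion})$ or $(\re,0)$, both with endomorphism algebra $\RR$;
\item[(c)] $V=W=\CC$, where $(X,Y)$ is $(0,\mathrm{id})$ or $(\mathrm{id},0)$, both with endomorphism algebra $\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M\not\cong T$ be Schurian. The nilpotent endomorphism $t$ vanishes, so $XY=XiY=0$. Thus $X$ kills the complex subspace $W'=Y(V)+iY(V)$. Any $\CC$-linear map $W\to W/W'\to W'\subset W$, extended by zero on $V$, is then an endomorphism of $M$ of square zero. Hence $W'=W$ or $W'=0$, and so $X=0$ or $Y=0$.

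If $X=0$ then $Y$ is injective, and if $Y=0$ then $X$ is surjective, since otherwise $T$ splits off. So $M$ is the inclusion $Z\to W$ or the projection $W\to W/Z$ for some real subspace $Z\subset W$. For any module of either form,
\begin{equation}\label{E:End}
\End_A(M)=\{\varphi\in\End_\CC(W)\mid\varphi(Z)\subset Z\}.
\end{equation}

Write $Z=(Z\cap iZ)\oplus Z'$. A complex basis of $Z\cap iZ$ and a real basis of $Z'$ are together independent over $\CC$. Indeed, if $u+v+iv'=0$ with $u\in Z\cap iZ$ and $v,v'\in Z'$, then $v'\in Z'\cap iZ=0$, and hence $u=v=0$. Extend these vectors to a basis of $W$. All its coordinate projections lie in \eqref{E:End}, so $\dim_\CC W=1$.

We may therefore take $W=\CC$ and $Z=0$, $\RR$ or $\CC$. The algebra \eqref{E:End} is then $\CC$, $\RR$ or $\CC$ respectively. The three inclusions and the three projections give $S$ twice and the four modules in (b) and (c). The listed modules are distinguished by their dimension vectors and by which arrow vanishes.
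\end{proof}

\begin{remark}
In the basis $1,i$ of $\CC$, the maps in (b) and (c) are given by the matrices displayed in \cite[Theorem 3.1]{BD}. The normal form of a real subspace used above is classical; it is the case $B_2$ of \cite{DR}.
\end{remark}

\section{Absolutely cyclic modules over the real Gelfand order}

A module in $\Rep(A)$ is \emph{absolutely cyclic} if it has a simple top, that is, if it is a non-zero quotient of $P$ or of $Q$. So we have to find the submodules of $P$ and $Q$.

View $L^{n}=L^{\oplus n}$ as the module of $3\times n$ matrices over $R$, on which $M_n(R)$ acts from the right. Then $Q\subset L$ and $P\subset L^2$. Write the matrix with rows $r_1,r_2,r_3$ as $(r_1+ir_2,\,r_3)\in R^n_\CC\oplus R^n$. In these coordinates
\[
j(w,v)=(iw,0),\qquad \xi(w,v)=(0,\re w),\qquad \eta(w,v)=(tv,0).
\]

\begin{lemma}\label{L:Submodules}
The $A$-submodules of $L^n$ are exactly the spaces $\Omega\oplus\Lambda$, where $\Lambda\subset R^n$ is an $R$-submodule and $\Omega$ is a complex subspace with $t\Lambda_\CC\subset\Omega\subset\Lambda_\CC$.
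\end{lemma}

\begin{proof}
Stability under $R,e,f,j$ means that the submodule is $\Omega\oplus\Lambda$ for an $R_\CC$-module $\Omega$ and an $R$-module $\Lambda$. Stability under $\eta$ and $\xi$ means that $t\Lambda\subset\Omega$ and $\re\Omega\subset\Lambda$. Since $i\Omega=\Omega$, this is equivalent to $t\Lambda_\CC\subset\Omega\subset\Lambda_\CC$. Any complex subspace between these bounds is an $R_\CC$-module.
\end{proof}

For a complex subspace $U\subset\CC^n$ put
\[
F_U=\{(w,v)\in R^n_\CC\oplus R^n\mid w(0)\in U\}.
\]
By the lemma, the submodules of finite codimension in $L^n$ are the modules $F_UD$, where $D\in M_n(R)$ and $\det D\neq0$. One can take for the rows of $D$ \emph{any} basis of $\Lambda$. For $n=1$ we have $F_0=Q$ and $F_\CC=L$. For $n=2$ we have $P=F_{\CC(1,i)}$ and $JP=F_0=Q^2$.

\begin{theorem}[{\cite[Theorem 4.6]{BD}}]\label{T:Cyclic}
The absolutely cyclic modules are the following.
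\begin{enumerate}
\item[(I)] With top $T$: the modules $Q/t^kQ$ and $Q/t^kL$ for $k\ge1$, of dimension vectors $(k,k)$ and $(k-1,k)$.
\item[(II)] With top $S$: the modules $P/FD$, where $D=t^k\diag(1,t^l)$ and $F,k,l$ are as in the table. Here $d=2k+l$ and $\lambda\in\RR^\ast$.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
 & F=F_U & U & \text{range} & \text{dimension vector}\\ \hline
\mathrm{(a)} & Q\oplus Q & 0 & k\ge0,\ l\ge0 & (d+1,d)\\
\mathrm{(b)} & L\oplus L & \CC^2 & k\ge1,\ l\ge0 & (d-1,d)\\
\mathrm{(c)} & L\oplus Q & \CC(1,0) & k\ge1,\ l\ge0 & (d,d)\\
\mathrm{(c')} & Q\oplus L & \CC(0,1) & k\ge0,\ l\ge1 & (d,d)\\
\mathrm{(d)} & P\diag(1,\lambda) & \CC(1,i\lambda) & k\ge1,\ l\ge0 & (d,d)
\end{array}
\]
In case {\rm(d)} with $l=0$, replacing $\lambda$ by $\lambda^{-1}$ gives an isomorphic module. There are no other isomorphisms between distinct members of the list.
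\end{theorem}

\begin{proof}
(I) The submodules of finite codimension in $L$ are $t^kQ$ and $t^kL$. They are proper submodules of $Q$ exactly when $k\ge1$. The factors of the chain $Q\supset tL\supset tQ\supset\cdots$ are alternately $T$ and $S$. This gives the dimension vectors, which are pairwise distinct.

\smallskip\noindent
(II) The automorphisms of $P=Ae$ are the right multiplications by elements of
\[
\Gamma=(eAe)^\ast=\{g\in\GL_2(R)\mid g(0)\in C\}.
\]
An isomorphism between two non-zero quotients of $P$ lifts to an endomorphism of $P$. The lift is non-zero on the top, so it lies in $\Gamma$. Our task is thus to find the $\Gamma$-orbits of submodules $\Omega\oplus\Lambda\subset JP$ of finite codimension.

\smallskip\noindent
\emph{Normal form of $\Lambda$}. By the theorem on elementary divisors,
\[
\Lambda=t^kR\,(p,q)+t^{k+l}R^2
\]
for unique $k,l\ge0$ and some row $(p,q)\in R^2\setminus tR^2$. The matrix $\smat{p}{q}{-q}{p}$ lies in $\Gamma$, and its inverse sends $(p,q)$ to $(1,0)$. So we may assume that $\Lambda=R^2D$ with $D=t^k\diag(1,t^l)$. Our submodule is then $F_UD$ for a unique $U\subset\CC^2$.

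\smallskip\noindent
\emph{Normal form of $U$}. An element $g\in\Gamma$ sends $F_UD$ to $F_{U'}D$ if and only if
\[
g'=DgD^{-1}=\begin{pmatrix}g_{11}&t^{-l}g_{12}\\ t^lg_{21}&g_{22}\end{pmatrix}
\]
lies in $\GL_2(R)$ and $U'=Ug'(0)$. The subspaces $0$ and $\CC^2$ are fixed. The others are the points $z$ of the Riemann sphere, where $z\in\CC$ stands for $\CC(1,z)$ and $\infty$ for $\CC(0,1)$.
\begin{enumerate}
\item[(i)] Let $l\ge1$. Then $g_{12}\in t^lR$, which forces $g(0)\in C$ to be scalar. So $g'(0)$ runs through the matrices $\smat{\alpha}{\beta}{0}{\alpha}$ with $\alpha\in\RR^\ast$ and $\beta\in\RR$. These act by the real translations $z\mapsto z+\beta/\alpha$. Each orbit contains exactly one of the points $\infty$ and $i\lambda$ with $\lambda\in\RR$.
\item[(ii)] Let $l=0$. Then $g'(0)$ runs through the non-zero matrices $\smat{\alpha}{-\beta}{\beta}{\alpha}\in C$. Such a matrix multiplies the coordinate $\zeta=\frac{i-z}{i+z}$ by $\frac{\alpha-i\beta}{\alpha+i\beta}$. So the orbits are the level sets of $|\zeta|\in[0,\infty]$. At $z=i\lambda$ we have $\zeta=\frac{1-\lambda}{1+\lambda}$. Hence each orbit contains exactly one point $i\lambda$ with $\lambda\in[-1,1]$, and for $\lambda\neq0$ it also contains $i\lambda^{-1}$.
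\end{enumerate}
This gives the column $U$ of the table and the statement on isomorphisms.

Finally, $F_UD\subset JP$ if and only if $U\cdot D(0)=0$. This always holds for $k\ge1$. For $k=0$ it means that $U=0$, or that $l\ge1$ and $U=\CC(0,1)$. These are the stated ranges. The subspace $\Lambda\subset fP$ has real codimension $d$, and $t\Lambda_\CC\subset eP$ has complex codimension $d+1$. So $P/F_UD$ has dimension vector $(d+1-\dim_\CC U,\,d)$.
\end{proof}

\begin{remark}
The element $\smat{0}{-1}{1}{0}\in\Gamma$ carries the submodule in case (c$'$) to $(L\oplus Q)\,t^k\diag(t^l,1)$. This is the form in which it appears in \cite{BD}.
\end{remark}

\section{The real principal block for the group $\SL_2(\RR)$}

Let $\lieg=\mathfrak{sl}_2(\RR)$ and $K=\SO_2(\RR)$. A \emph{real Harish-Chandra module} is a finitely generated real $(\lieg,K)$-module in which every irreducible representation of $K$ has finite multiplicity. We use the basis
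\[
h=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad
x=\frac12\begin{pmatrix}1&i\\ i&-1\end{pmatrix},\qquad y=\bar x
\]
of $\lieg_\CC$. It satisfies $\bar h=-h$, $[h,x]=2x$, $[h,y]=-2y$ and $[x,y]=h$, and we have $K=\exp(\RR\, ih)$. The Casimir element
\[
c=h^2-2h+4xy=h^2+2h+4yx
\]
is central and real. The Harish-Chandra modules killed by a power of $c$ form a category $\HC_\circ^+\times\HC_\circ^-$, where the central element $-1\in K$ acts on $\HC_\circ^\pm$ by $\pm1$. The factor $\HC_\circ^+$, which contains the trivial module, is the \emph{principal block}.

\begin{definition}
A \emph{ladder} is a complex vector space $N=\bigoplus_{n\in\ZZ}N_n$ with finite dimensional components, together with linear operators $x,y,t$ of degrees $2,-2,0$ and an antilinear involution $v\mapsto\bar v$. We require that $t$ is nilpotent and that
\begin{gather}
\overline{N_n}=N_{-n},\qquad \overline{xv}=y\bar v,\qquad \overline{tv}=t\bar v,\label{E:Conj}\\
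xy=t-\tfrac14n(n-2),\qquad yx=t-\tfrac14n(n+2)\qquad\text{on }N_n.\label{E:Ladder}
\end{gather}
A \emph{short ladder} is defined in the same way, keeping only the spaces $N_n$ with $|n|\le2$ and those maps and relations which do not leave this range. Morphisms are graded $\CC$-linear maps commuting with $x,y,t$ and the involution.
\end{definition}

Note that the relations \eqref{E:Ladder} on $N_{-n}$ are the conjugates of those on $N_n$.

\begin{lemma}\label{L:Ladders}
The functor $M\mapsto\bigoplus_{|n|\le2}\{v\in M_\CC\mid hv=nv\}$, with $t=c/4$, is an equivalence from $\HC_\circ^+\times\HC_\circ^-$ to the category of short ladders.
\end{lemma}

\begin{proof}
The relations \eqref{E:Ladder} say precisely that, for every $n$, both composites of $x\colon N_n\to N_{n+2}$ and $y\colon N_{n+2}\to N_n$ equal $t-\frac14n(n+2)$. This operator is invertible for $n\ge1$. So in any ladder $x\colon N_n\to N_{n+2}$ is bijective for $n\ge1$, and so is its conjugate $y\colon N_{-n}\to N_{-n-2}$.

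By the two formulas for $c$, the space $M_\CC$, graded by the eigenvalues of $h$, is a ladder. Conversely, given a ladder, let $h$ act on $N_n$ by $n$, and $\exp(i\vartheta h)\in K$ by $\exp(in\vartheta)$. Then \eqref{E:Ladder} gives $[x,y]=h$ and $c=4t$. By \eqref{E:Conj}, the vectors fixed by the involution form a real $(\lieg,K)$-module $M$ with $M_\CC=N$. It is finitely generated, because $N_{-2},\dots,N_2$ generate $N$. Hence $\HC_\circ^+\times\HC_\circ^-$ is equivalent to the category of ladders.

A short ladder extends functorially to a ladder. For $n=1,2,3,\dots$ let $N_{n+2}$ be a copy of $N_n$ with the same $t$, and put
\[
x=\mathrm{id}\colon N_n\to N_{n+2},\qquad y=t-\tfrac14n(n+2)\colon N_{n+2}\to N_n.
\]
Let $N_{-n-2}$ be the conjugate space of $N_{n+2}$, with the maps dictated by \eqref{E:Conj}. The new relations hold by construction. Every ladder is the extension of its short ladder, once we identify $N_n$ with $N_{n+2}$ by $x$, and $N_{-n}$ with $N_{-n-2}$ by $y$, for all $n\ge1$. These identifications commute with $t$, with the involution and with all morphisms. So truncation and extension are quasi-inverse.
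\end{proof}

\begin{theorem}\label{T:Block}
There are $\RR$-linear equivalences
\[
\HC_\circ^+\simeq\Rep(A)\qquad\text{and}\qquad\HC_\circ^-\simeq\Rep(R).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:Ladders}, we have to describe the short ladders concentrated in even degrees and those concentrated in odd degrees.

\smallskip\noindent
\emph{Even degrees}. Put $V=\{v\in N_0\mid\bar v=v\}$ and $W=N_2$, so that $N_0=V_\CC$. By \eqref{E:Conj}, the space $N_{-2}$ and its maps are the conjugates of $W$ and its maps. Apart from $t$, the data are therefore two $\CC$-linear maps $x\colon V_\CC\to W$ and $y\colon W\to V_\CC$. To give these is the same as to give the $\RR$-linear maps
\[
Y=x|_V\colon V\to W\qquad\text{and}\qquad X=\re\circ\, y\colon W\to V,
\]
with $y=X-iXi$. For $v\in V$ and $w\in W$ we get
\[
yxv=XYv-iXiYv,\qquad xyv=\overline{yxv},\qquad xyw=(YX-iYXi)w.
\]
The relations \eqref{E:Ladder} require $xy=yx=t$ on $N_0$ and $xy=t$ on $N_2$. They say exactly that $XiY=0$ and that $t$ is given by \eqref{E:t}. As we saw in Proposition \ref{P:Diagrams}, this $t$ is nilpotent if and only if $XY$ is. A morphism of short ladders amounts to an $\RR$-linear map on $V$ and a $\CC$-linear map on $W$ commuting with $X$ and $Y$. So we have obtained the category of Gelfand diagrams, which is $\Rep(A)$.

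\smallskip\noindent
\emph{Odd degrees}. By \eqref{E:Conj}, the data are the space $N_1$, the nilpotent operator $t$ on it and the antilinear operator $\theta(w)=x\bar w$. The only relation is $\theta^2=xy=t+\frac14$; in particular, $\theta$ commutes with $t$. Fix $s\in R^\ast$ with $s^2=t+\frac14$. Then to give $\theta$ is the same as to give the antilinear involution $s^{-1}\theta$ of $N_1$, commuting with $t$. Taking its fixed vectors is an equivalence with $\Rep(R)$, whose inverse is complexification.
\end{proof}

\begin{remark}\label{R:Parity}
The first equivalence is \cite[Theorem 6.8]{BD}. The definition of the principal block in \cite{BD} asks only that $c$ act nilpotently, but the proof there considers only even weights. The restriction is necessary, and a condition on the action of $-1$ is also imposed in \cite{Jan}. Without it, Theorem \ref{T:Block} shows that one obtains $\Rep(A)\times\Rep(R)$, which has three simple objects, whereas $\Rep(A)$ has two.
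\end{remark}

\end{document}
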